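\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\df}[1]{\textbf{#1}}

\begin{document}

\title[Algebraic 4-colorings of graphs]{Idempotents, Reduced Words and Algebraic 4-Colorings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Helton, Meyer, Paulsen and Satriano that every graph has algebraic chromatic number at most 4. Their proof rests on a machine-verified noncommutative Gr\"obner basis. In its place we write down operators that satisfy the relations of the 4-coloring game. They act on the span of the reduced words in the vertices, and the relations are checked by looking at the parity of the length of a word.
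\end{abstract}

\maketitle

\section{Introduction}

In the {\it $c$-coloring game} for a graph $G$, two players who cannot communicate are each handed a vertex and must each name one of $c$ colors. Equal vertices must receive equal colors, and adjacent vertices must receive different ones. Building on work of Ortiz and Paulsen \cite{OP}, Helton, Meyer, Paulsen and Satriano \cite{HMPS} studied a *-algebra $\cl A(G,K_c)$ whose relations are these rules. Its one-dimensional *-representations are the ordinary colorings of $G$, and its finite dimensional *-representations give the quantum colorings. They called the least $c$ for which this algebra is non-zero the {\it algebraic chromatic number} $\chi_{alg}(G)$, and proved that
\[ \chi_{alg}(G)\le 4 \quad\text{for every graph } G. \]
This is \cite[Theorem~6.1]{HMPS}. The bound is attained by $K_4$, see \cite[Theorem~4.4]{HMPS}. The theorem has since been used to 4-color quantum graphs algebraically \cite{BGH}, and to produce a bisynchronous game whose algebra is non-zero but which has no perfect quantum commuting strategy \cite{Ha}.

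The proof in \cite{HMPS} lists seven families of polynomials and shows that they form a noncommutative Gr\"obner basis for the ideal defining $\cl A(K_n,K_4)$. The verification is reduced to the case $n=6$, which is done by computer. He \cite[Section~3]{He} treats $\cl A(K_n,K_m)$ for $m\ge4$, again by Gr\"obner bases. We are not aware of an earlier proof by another method.

\subsection{A direct construction}
To see that an algebra is non-zero, it is enough to let it act unitally on one non-zero vector space. We start from idempotents $P_v$, one for each vertex, where $P_v$ puts the letter $v$ at the front of a word unless it is already there. Each $P_v$ splits into two idempotents, according to whether the resulting word has even or odd length. Adding a letter changes the parity, so these two pieces obey the rules for two colors. In a second basis of the same space, the complements $I-P_v$ act exactly as the $P_v$ did in the first. Splitting them in the same way gives the other two colors.

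The ingredients have precedents. The action of the $P_v$ is the usual action of a free product on its reduced words. The closest earlier argument that we know comes from the study of sums of square-zero operators, for which see \cite{WW} and \cite{dSP}. In \cite[Section~3]{dSP}, de Seguins Pazzis splits a shift into two square-zero operators by separating the even basis vectors from the odd ones. He uses two splittings of this kind to write any endomorphism of an infinite dimensional space as a sum of four square-zero ones. Lemma~\ref{lem:split} below is an analogue of his splitting for a family of idempotents. That sums of idempotents in an algebra begin to behave badly at four summands was shown by Bart, Ehrhardt and Silbermann \cite{BES}. Our proof does not rely on any of these results, nor on any result of \cite{HMPS}.

\subsection{Outline of paper}
In Section~\ref{sec:def}, we recall the definition of $\cl A(G,K_c)$ and list the identities that our operators have to satisfy.

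In Section~\ref{sec:4colors}, we construct the operators and prove the theorem.

In Section~\ref{sec:remarks}, which is not needed for the proof, we give an example and comment on the construction.

\section{The *-algebra of the coloring game}
\label{sec:def}

We follow the notation of \cite{HMPS}. A graph $G$ has a finite vertex set $V(G)$ and a symmetric, irreflexive edge relation $E(G)$. The colors are $0,\dots,c-1$.

Let $n=|V(G)|$, and let $\bb F(n,c)$ be the group with generators $u_v$, $v\in V(G)$, and relations $u_v^c=1$. Its group algebra $\bb C[\bb F(n,c)]$ is a *-algebra with $u_v^*=u_v^{-1}$. Put $\omega=e^{2\pi i/c}$, and consider the self-adjoint idempotents
\begin{equation}\label{eq:e}
e_{v,a}=\frac1c\sum_{k=0}^{c-1}\omega^{-ak}u_v^k,\qquad 0\le a\le c-1.
\end{equation}

\begin{defn}
Let $\cl I(G,K_c)$ be the 2-sided *-ideal of $\bb C[\bb F(n,c)]$ generated by the products
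\begin{equation}\label{eq:gens}
e_{v,a}e_{v,b}\ \text{ for } a\ne b,\qquad e_{v,a}e_{w,a}\ \text{ for } (v,w)\in E(G),
\end{equation}
and let $\cl A(G,K_c)=\bb C[\bb F(n,c)]/\cl I(G,K_c)$. The \df{algebraic chromatic number} of $G$ is
\[ \chi_{alg}(G)=\min\{c\mid \cl A(G,K_c)\ne(0)\}. \]
\end{defn}

As observed in \cite[Section~5]{HMPS}, the involution plays no part in deciding whether this algebra is zero. Here is the form of that observation that we need.

\begin{prop}\label{prop:rep}
Suppose that there are linear operators $E_{v,a}$, for $v\in V(G)$ and $0\le a\le c-1$, on a non-zero complex vector space $W$ such that
\begin{enumerate}
\item $\sum_a E_{v,a}=I$ for all $v$,
\item $E_{v,a}E_{v,b}=\delta_{a,b}E_{v,a}$ for all $v,a,b$,
\item $E_{v,a}E_{w,a}=0$ for all $(v,w)\in E(G)$ and all $a$.
\end{enumerate}
Then $\cl A(G,K_c)\ne(0)$.
\end{prop}

\begin{proof}
Set $U_v=\sum_a\omega^aE_{v,a}$. By (1) and (2), $U_v^k=\sum_a\omega^{ak}E_{v,a}$ for all $k\ge0$. In particular $U_v^c=I$, so there is a unital algebra homomorphism $\pi\colon\bb C[\bb F(n,c)]\to\operatorname{End}(W)$ with $\pi(u_v)=U_v$, and \eqref{eq:e} gives $\pi(e_{v,a})=E_{v,a}$. By (2) and (3), $\pi$ vanishes on the products \eqref{eq:gens}. The set of these products is closed under the involution, so the 2-sided ideal that it generates is already $\cl I(G,K_c)$. Thus $\pi$ vanishes on $\cl I(G,K_c)$, whereas $\pi(1)=I\ne0$.
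\end{proof}

\section{The case of 4 colors}
\label{sec:4colors}

Our goal in this section is the following.

\begin{thm}[Helton, Meyer, Paulsen and Satriano]\label{thm:main}
The algebra $\cl A(G,K_4)$ is non-zero for every graph $G$. Hence $\chi_{alg}(G)\le4$.
\end{thm}

Call a finite word in the alphabet $V(G)$ \df{reduced} if no two consecutive letters are equal. Let $S$ be the set of reduced words, including the empty word $\emptyset$, and write $|s|$ for the length of $s$. For a vertex $v$ and $s\in S$, put
\[
v\cdot s=\begin{cases} s & \text{if $s$ begins with $v$,}\\ vs & \text{otherwise.}\end{cases}
\]
In both cases $v\cdot s$ is a reduced word beginning with $v$.

We need two lemmas. The first produces two colors from any basis indexed by $S$.

\begin{lemma}\label{lem:split}
On a vector space with basis $\{z_s\mid s\in S\}$, define operators $F_{v,a}$, for $v\in V(G)$ and $a\in\{0,1\}$, by
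\[
F_{v,a}z_s=\begin{cases} z_{v\cdot s} & \text{if } |v\cdot s|\equiv a \pmod 2,\\ 0&\text{otherwise.}\end{cases}
\]
Then
\[
(F_{v,0}+F_{v,1})z_s=z_{v\cdot s},\qquad F_{v,a}F_{v,b}=\delta_{a,b}F_{v,b},
\]
and $F_{w,b}F_{v,b}=0$ whenever $w\ne v$.
\end{lemma}

\begin{proof}
The first identity is immediate. The range of $F_{v,b}$ is spanned by vectors $z_t$ for which $t$ begins with $v$ and $|t|\equiv b\pmod 2$. For such a word we have $v\cdot t=t$, and so $F_{v,a}z_t=\delta_{a,b}z_t$. If $w\ne v$, then $|w\cdot t|=|t|+1$, and so $F_{w,b}z_t=0$.
\end{proof}

Now let $W$ be the complex vector space with basis $\{x_s\mid s\in S\}$, and define operators on $W$ by
\[ P_vx_s=x_{v\cdot s},\qquad Q_v=I-P_v. \]
Since $v\cdot(v\cdot s)=v\cdot s$, the operator $P_v$ is idempotent. Hence so is $Q_v$, and $P_vQ_v=Q_vP_v=0$. The second lemma says that the two families differ only by a change of basis.

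\begin{lemma}\label{lem:basis}
There is a basis $\{y_s\mid s\in S\}$ of $W$ such that $Q_vy_s=y_{v\cdot s}$ for all $v$ and $s$.
\end{lemma}

\begin{proof}
Put $y_\emptyset=x_\emptyset$, and for a reduced word $s=v_1\cdots v_k$ put
\[ y_s=Q_{v_1}\cdots Q_{v_k}x_\emptyset=(I-P_{v_1})\cdots(I-P_{v_k})x_\emptyset. \]
The identity $Q_vy_s=y_{v\cdot s}$ follows from $Q_v^2=Q_v$ if $s$ begins with $v$, and holds by definition otherwise. Expanding the product shows that $y_s$ is $(-1)^kx_s$ plus a linear combination of vectors $x_t$ with $|t|<k$. So, when the words are ordered by length, the matrix expressing the $y_s$ in terms of the $x_s$ is triangular with diagonal entries $\pm1$. Therefore the $y_s$ form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_{v,0},E_{v,1}$ be the operators that Lemma~\ref{lem:split} attaches to the basis $\{x_s\}$ of $W$, and let $E_{v,2},E_{v,3}$ be those that it attaches to the basis $\{y_s\}$. We check the three conditions of Proposition~\ref{prop:rep}. By the two lemmas,
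\[ E_{v,0}+E_{v,1}=P_v\qquad\text{and}\qquad E_{v,2}+E_{v,3}=Q_v, \]
which gives (1). Adjacent vertices are distinct, so Lemma~\ref{lem:split} gives (3). It also gives (2) when $a$ and $b$ both lie in $\{0,1\}$ or both lie in $\{2,3\}$. In particular, for $a\in\{0,1\}$ and $b\in\{2,3\}$ we have
\[ E_{v,a}=P_vE_{v,a}P_v\qquad\text{and}\qquad E_{v,b}=Q_vE_{v,b}Q_v. \]
As $P_vQ_v=Q_vP_v=0$, it follows that $E_{v,a}E_{v,b}=E_{v,b}E_{v,a}=0$, which completes (2). Since $W\ne(0)$, we conclude that $\cl A(G,K_4)\ne(0)$.
\end{proof}

\section{Some properties of the construction}
\label{sec:remarks}

We first show the four operators at work on a single vector.

\begin{exam}
Let $v\ne w$. The vector $x_w=E_{w,1}x_\emptyset$ has color $1$ at the vertex $w$. Writing it also as $y_\emptyset-y_w$, we find that its components at the vertex $v$ are
\begin{align*}
E_{v,0}x_w&=x_{vw}, & E_{v,2}x_w&=-y_{vw}=-x_\emptyset+x_v+x_w-x_{vw},\\
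E_{v,1}x_w&=0, & E_{v,3}x_w&=y_v=x_\emptyset-x_v.
\end{align*}
They add up to $x_w$, and the component of color $1$ vanishes, as the rules require.
\end{exam}

\begin{remark}
The change of basis in Lemma~\ref{lem:basis} is invertible over $\bb Z$, so the $E_{v,a}$ have integer matrices in the basis $\{x_s\}$. Hence the same formulas solve conditions (1)--(3) of Proposition~\ref{prop:rep} over every field, whatever its characteristic.
\end{remark}

\begin{remark}
For $G=K_n$ with $n\ge5$, no finite dimensional space can take the place of $W$. Indeed, conditions (1)--(3) make the four operators $\sum_vE_{v,a}$ idempotents with sum $nI$. In dimension $d$, taking traces would give $nd\le4d$.
\end{remark}

Besides proving Theorem~\ref{thm:main}, the Gr\"obner basis of \cite[Theorem~6.2]{HMPS} provides a normal form for the elements of $\cl A(K_n,K_4)$. Our argument neither needs nor supplies one. This suggests a final question.

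\begin{prob}
What is the kernel of the representation of $\cl A(K_n,K_4)$ on $W$?
\end{prob}

\end{document}
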